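# Period functions for Maass wave forms and Farey intervals

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

Chapter I. The period correspondence via Farey intervals
1. Growth of solutions of the three-term equation
2. The boundary function $F$
3. Automorphy of $dF$ and the Poisson integral
4. The period integral; proof of the theorem

Chapter II. Complements
1. Continuation to the cut plane
2. The periodic function attached to $\psi$

References

## Introduction

Let $\Gamma=\mathrm{PSL}(2,\mathbb Z)$ act on the upper half-plane $\mathcal H=\{z=x+iy: y>0\}$, and put $\Delta=-y^2(\partial_x^2+\partial_y^2)$. A *Maass cusp form* with eigenvalue $s(1-s)$ is a smooth, bounded, $\Gamma$-invariant solution of $\Delta u=s(1-s)u$ with $\int_0^1u(x+iy)\,dx=0$ for all $y$. We write $\mathsf{Maass}_s$ for the space of these forms, and $\sigma$ for $\Re(s)$.

Extending Lewis's work [9] on even forms, Lewis and Zagier [10] proved that for $\sigma=\frac12$ this space is isomorphic to the space of real-analytic solutions of
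$$\psi(x)=\psi(x+1)+(x+1)^{-2s}\,\psi\Bigl(\frac x{x+1}\Bigr)\qquad(x>0)\tag{0.1}$$
which are $o(1/x)$ at $0$ and $o(1)$ at $\infty$.

The hard part is to produce $u$ from $\psi$. In [10] one continues $\psi$ to a cut plane, estimates it near the cut, and forms two Dirichlet series. One then proves their functional equations by Mellin transforms and applies Maass's converse theorem. Deitmar and Hilgert [5] extend this method to subgroups. Other approaches use hyperfunctions (Bruggeman [2]), or parabolic cohomology and boundary germs of eigenfunctions (Bruggeman, Lewis and Zagier [4]; see also [3], [14], [17]).

This paper gives a real-variable proof which needs none of these tools. It applies to all $\sigma>0$ and uses only one derivative of $\psi$, so we state the result in that generality.

**Theorem.** *Let $\sigma>0$. The formula*
$$\psi_u(\xi)=\int_0^\infty\Bigl(\frac{2s\xi\,u(iy)}{\xi^2+y^2}-u_x(iy)\Bigr)\frac{y^s\,dy}{(\xi^2+y^2)^s}\qquad(\xi>0)\tag{0.2}$$
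*defines an isomorphism from $\mathsf{Maass}_s$ onto the space of real-analytic solutions of* (0.1) *such that*
$$\psi(x)=o\bigl(x^{-\min(2\sigma,1)}\bigr)\quad(x\to0),\qquad \psi(x)=o\bigl(x^{\min(0,1-2\sigma)}\bigr)\quad(x\to\infty).\tag{0.3}$$
*Every $C^1$ solution of* (0.1) *satisfying* (0.3) *belongs to this space.*

The case $\sigma=\frac12$ is the main theorem of [10].

The idea is to read (0.1) as an additivity law. It allows us to define a function $F$ on $\mathbb Q$ by
$$F\Bigl(\frac lq\Bigr)-F\Bigl(\frac kp\Bigr)=p^{-2s}\,\psi\Bigl(\frac qp\Bigr)\qquad(p,q>0,\ \ lp-kq=1),$$
and the growth condition makes $F$ extend to a continuous periodic function on $\mathbb R$. The Maass form is then a Stieltjes integral:
$$u(z)=\frac1{\kappa(s)}\int_{-\infty}^\infty\frac{y^s}{|z-t|^{2s}}\,dF(t),\qquad \kappa(s)=\frac{2\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s)}\ne0.\tag{0.4}$$
Its invariance under $\Gamma$ follows by comparing two Riemann sums.

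Several ingredients have appeared before.

- The integral (0.2), its expression by Green's form, and the telescoping series of §1 come from [10]. So does the description of $u$ and $\psi$ as transforms of one boundary distribution (Chapter II, §5 of that paper, following [9]).
- Otal [16] and Schmid [19] showed that the boundary distribution of a given cusp form has a Hölder continuous primitive; see also [13].
- Manin [12] read (0.1) as the additivity of a function-valued pseudo-measure on Farey intervals. Similar algebra underlies Fukuhara's Dedekind symbols [6].
- The continuity in Proposition 1 is close to a theorem of Bettin and Drappeau [1] on quantum modular forms of positive weight. Their limit function is our $F$ in another guise.
- For cocompact groups, Pollicott [18] and Lopes and Thieullen [11] relate boundary distributions to transfer operators.

The step we have not found in the literature is Proposition 2. It derives the automorphy of $dF$ directly from a bound for $\psi'$, and it replaces both the analytic continuation and the converse theorem.

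No result of the papers just mentioned is assumed. Chapter I contains the whole proof of the theorem. Chapter II, which is not needed for it, recovers the holomorphic properties of $\psi$ as consequences.

## Chapter I. The period correspondence via Farey intervals

We go from $\psi$ to $u$ in §§1–3 and back in §4. Throughout, $\sigma>0$, "periodic" means of period 1, $e(x)=e^{2\pi ix}$, and $\widehat F(n)=\int_0^1F(t)e(-nt)\,dt$. We use three groups of textbook facts.

**(A)** [8, Chapter 3] Every $u\in\mathsf{Maass}_s$ has an expansion
$$u(z)=\sqrt y\sum_{n\ne0}A_n\,K_{s-\frac12}(2\pi|n|y)\,e(nx).\tag{1.1}$$
In particular, $u$ and its first derivatives are $O(e^{-y})$ as $y\to\infty$.

**(B)** [15, 10.32.11 and 10.43.19] For real $\eta\ne0$,
$$\int_{-\infty}^\infty\frac{e(\eta v)\,dv}{(1+v^2)^s}=\frac{2\pi^s}{\Gamma(s)}\,|\eta|^{s-\frac12}K_{s-\frac12}(2\pi|\eta|),\qquad \int_0^\infty t^{s+\frac12}K_{s-\frac12}(t)\,dt=2^{s-\frac12}\,\Gamma(s+\tfrac12).$$
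The first integral is taken in the improper sense.

**(C)** (Farey fractions; see [7, Chapter III].) A *Farey interval of type $(p,q)$* is an interval $[k/p,\,l/q]$, where $k,l,p,q$ are integers with $p,q>0$ and $lp-kq=1$. Every pair of coprime positive integers occurs as a type. The mediant $(k+l)/(p+q)$ cuts the interval into Farey intervals of types $(p,p+q)$ and $(p+q,q)$. Starting from the intervals $[n,n+1]$, repeated cutting produces every Farey interval, and produces every non-integral rational exactly once as a mediant.

The fractions of denominator at most $N$ form the *Farey dissection of order $N$*. They divide $\mathbb R$ into Farey intervals with $p+q>N$, whose lengths lie between $N^{-2}$ and $N^{-1}$.

### 1. Growth of solutions of the three-term equation

Let $\mathsf{Per}_s$ be the space of $C^1$ functions on $(0,\infty)$ satisfying (0.1) and (0.3). To $\psi$ we attach the function
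$$\Psi(p,q)=p^{-2s}\psi(q/p)\qquad(p,q>0),$$
which is homogeneous of degree $-2s$. Equation (0.1) at $x=q/p$ reads
$$\Psi(p,q)=\Psi(p,p+q)+\Psi(p+q,q).\tag{1.2}$$
Interchanging the two variables of $\Psi$ preserves (1.2), replaces $\psi$ by $\psi^\tau(x)=x^{-2s}\psi(1/x)$, and exchanges the two conditions (0.3). Hence $\psi^\tau\in\mathsf{Per}_s$ whenever $\psi\in\mathsf{Per}_s$.

**Lemma.** *If $\psi\in\mathsf{Per}_s$, then $\psi(1)=0$, and there is a constant $C$ with*
$$|\Psi(p,q)|+q\,|\partial_q\Psi(p,q)|\le C\,(p+q)^{-2\sigma}\qquad(p,q>0).\tag{1.3}$$

*Proof.* Put $h(x)=x^{-2s}\psi(1-1/x)$, so that (0.1) says $\psi(x)-\psi(x+1)=h(x+1)$. For fixed $\lambda>1$ and integers $N\to\infty$,
$$\psi(N)-\psi(\lfloor\lambda N\rfloor)=\sum_{N<n\le\lambda N}h(n)=N^{1-2s}\Bigl(\psi(1)\int_1^\lambda t^{-2s}\,dt+o(1)\Bigr).$$
The left side is $o(N^{1-2\sigma})$ by (0.3), and the integral is nonzero for $\lambda$ close to 1. Thus $\psi(1)=0$.

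Since $\psi$ is $C^1$ on $[\frac12,1]$, it follows that $h(x)=O(x^{-2\sigma-1})$ and $h'(x)=O(x^{-2\sigma-2})$ for $x\ge2$. As $\psi$ tends to $0$ at infinity, we have
$$\psi(x)=\sum_{n\ge1}h(x+n).$$
For $x\ge1$ this series may be differentiated termwise, and we obtain
$$|\psi(x)|+x|\psi'(x)|=O\bigl((1+x)^{-2\sigma}\bigr).$$
The same estimate for $\psi^\tau$, inserted in $\psi(x)=x^{-2s}\psi^\tau(1/x)$, extends this bound to $0<x\le1$. Taking $x=q/p$ gives (1.3). ∎

### 2. The boundary function $F$

We now regard $\Psi(p,q)$ as the mass of a Farey interval of type $(p,q)$.

**Proposition 1.** *For $\psi\in\mathsf{Per}_s$ there is a unique continuous function $F=F_\psi$ on $\mathbb R$ such that $F(0)=0$ and*
$$F(t')-F(t)=\Psi(p,q)\quad\text{for every Farey interval $[t,t']$ of type $(p,q)$.}\tag{1.4}$$
*It is periodic and satisfies $F(t)-F(t')=O(|t-t'|^\sigma)$ for all real $t,t'$. The map $\psi\mapsto F_\psi$ is linear and injective.*

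*Proof.* Set $F=0$ on $\mathbb Z$. Since $\Psi(1,1)=\psi(1)=0$, equation (1.4) holds for the intervals $[n,n+1]$. If it holds for a Farey interval, then by (1.2) exactly one value of $F$ at the mediant makes it hold for both pieces. By (C), this defines a periodic function on $\mathbb Q$, the only solution of (1.4) with $F(0)=0$.

Let $I$ be a Farey interval of type $(p,q)$, and let $r$ be a rational in its interior. Then $r$ is the mediant of a Farey interval $J\subset I$, and its denominator $m$ is at least $p+q$. One endpoint $r_1$ of $J$ has denominator at most $m/2$. Since $r$ and $r_1$ bound a Farey interval, (1.3) gives
$$|F(r)-F(r_1)|\le Cm^{-2\sigma}.$$
Repeat this step until an endpoint of $I$ is reached. The denominators of the interior points visited are all at least $p+q$, and each is at most half the preceding one. The total change in $F$ is therefore at most $C(p+q)^{-2\sigma}/(1-2^{-2\sigma})$. The values at the two endpoints of $I$ differ by at most $C(p+q)^{-2\sigma}$. So the oscillation of $F$ on $I\cap\mathbb Q$ is $O((p+q)^{-2\sigma})$.

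Given rationals with $0<|r-r'|\le1$, take $N=\lfloor|r-r'|^{-1/2}\rfloor$. Then $r$ and $r'$ lie in the same or adjacent intervals of the dissection of order $N$, and so
$$F(r)-F(r')=O(N^{-2\sigma})=O(|r-r'|^\sigma).$$
Thus $F$ extends continuously to $\mathbb R$ with the same estimate, which holds for all distances by periodicity. Linearity is clear. Finally, (1.4) recovers $\psi$ from $F$ at every positive rational, and this proves injectivity. ∎

*Remark.* The solution $\psi(x)=1-x^{-2s}$ of (0.1) narrowly fails (0.3) when $\sigma=\frac12$. It gives $F(k/p)=1-p^{-2s}$, which is discontinuous at every rational.

### 3. Automorphy of $dF$ and the Poisson integral

For $F$ continuous and $\varphi$ of class $C^1$, put
$$\int_\alpha^\beta\varphi\,dF=\bigl[\varphi F\bigr]_\alpha^\beta-\int_\alpha^\beta\varphi'(t)F(t)\,dt.$$
By partial summation, this is the limit of the sums $\sum\varphi(t_i)\bigl(F(t_{i+1})-F(t_i)\bigr)$ over dissections of $[\alpha,\beta]$ whose mesh tends to $0$. It depends continuously on $\alpha$ and $\beta$. Infinite endpoints are allowed when $F$ is bounded, $\varphi$ tends to $0$ at infinity, and $\varphi'$ is integrable.

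**Proposition 2.** *Let $F=F_\psi$ with $\psi\in\mathsf{Per}_s$, and let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\mathbb Z)$. Suppose that $\alpha<\beta$ are rational and that $j(t)=ct+d$ is positive on $[\alpha,\beta]$. Then for every $\varphi\in C^1[\gamma\alpha,\gamma\beta]$,*
$$\int_{\gamma\alpha}^{\gamma\beta}\varphi(t)\,dF(t)=\int_\alpha^\beta\varphi(\gamma t)\,j(t)^{-2s}\,dF(t).\tag{1.5}$$

*Proof.* For large $N$, the points $\alpha$ and $\beta$ belong to the Farey dissection of order $N$. Let $[t,t']\subset[\alpha,\beta]$ be one of its intervals, of type $(p,q)$. Since $\gamma$ has determinant 1, the image $[\gamma t,\gamma t']$ is a Farey interval of type $(p\,j(t),\,q\,j(t'))$. By (1.4) and homogeneity,
$$F(\gamma t')-F(\gamma t)=j(t)^{-2s}\,\Psi(p,\theta q),\qquad \theta=\frac{j(t')}{j(t)}=1+O(t'-t).$$
The bound (1.3) for the derivative gives $\Psi(p,\theta q)=\Psi(p,q)+O\bigl((t'-t)(p+q)^{-2\sigma}\bigr)$. As $p+q>N$, we find
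$$F(\gamma t')-F(\gamma t)=j(t)^{-2s}\bigl(F(t')-F(t)\bigr)+O\bigl((t'-t)\,N^{-2\sigma}\bigr),$$
with a constant depending only on $\psi,s,\gamma,\alpha,\beta$. Multiply by $\varphi(\gamma t)$ and sum over the intervals. The two main terms give Riemann–Stieltjes sums for the two sides of (1.5), with mesh $O(1/N)$. The errors add up to $O(N^{-2\sigma})$. Now let $N\to\infty$. ∎

For real $t$, put $R_t(z)=y/|z-t|^2=\Im\bigl(-1/(z-t)\bigr)$. Since $\Delta$ commutes with $\mathrm{SL}(2,\mathbb R)$, the function $R_t^s$ has eigenvalue $s(1-s)$, as $y^s$ does. For any continuous periodic $F$, define
$$PF(z)=\int_{-\infty}^\infty R_t(z)^s\,dF(t)=-\int_{-\infty}^\infty\partial_t\bigl(R_t(z)^s\bigr)\,F(t)\,dt.$$

**Proposition 3.** a) *The function $PF$ is a smooth periodic solution of $\Delta u=s(1-s)u$ and is $O(y^{-\sigma})$. Its Fourier expansion has the form* (1.1), *with coefficients*
$$A_n(PF)=\frac{2\pi^s}{\Gamma(s)}\,|n|^{s-\frac12}\cdot2\pi in\,\widehat F(n).\tag{1.6}$$

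b) *The map $\psi\mapsto PF_\psi$ is a linear injection of $\mathsf{Per}_s$ into $\mathsf{Maass}_s$.*

*Proof.* a) The kernel $\partial_t(R_t^s)$ and its derivatives in $x$ and $y$ are $O((1+|t|)^{-2\sigma-1})$, locally uniformly in $z$. We may therefore differentiate under the integral, which gives smoothness and the differential equation.

With $w(v)=(1+v^2)^{-s}$, the substitution $t=x+yv$ gives
$$PF(z)=-y^{-s}\int_{-\infty}^\infty w'(v)\,F(x+yv)\,dv.$$
This is periodic in $x$ and $O(y^{-\sigma})$. Its $n$th Fourier coefficient is $-y^{-s}\widehat F(n)\int w'(v)e(nyv)\,dv$, which vanishes for $n=0$. For $n\ne0$, integration by parts turns it into
$$2\pi in\,\widehat F(n)\,y^{1-s}\int_{-\infty}^\infty w(v)\,e(nyv)\,dv,$$
and the first formula of (B) gives (1.6).

b) Let $F=F_\psi$. Apply Proposition 2 with $\gamma t=-1/t$, $j(t)=t$ and $\varphi(t)=R_t(-1/z)^s$, and let $\alpha\to0$, $\beta\to\infty$. Since $R_{-1/t}(-1/z)=t^2R_t(z)$, the result is
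$$\int_{-\infty}^0R_t(-1/z)^s\,dF(t)=\int_0^\infty R_t(z)^s\,dF(t).$$
Call the right side $V(z)$. Replacing $z$ by $-1/z$ in this identity, we see that
$$PF(z)=V(z)+V(-1/z).$$
So $PF$ is invariant under both generators $z\mapsto z+1$ and $z\mapsto-1/z$ of $\Gamma$. By a), it is bounded on the standard fundamental domain and has no constant term. It is therefore a cusp form.

If $PF=0$, then $F$ is constant by (1.6). Hence $F=0$, and $\psi=0$ by Proposition 1. ∎

### 4. The period integral; proof of the theorem

It remains to show that this construction undoes (0.2).

**Proposition 4.** *For $u\in\mathsf{Maass}_s$, the function $\psi_u$ is real-analytic and belongs to $\mathsf{Per}_s$, and $PF_{\psi_u}=\kappa(s)\,u$.*

*Proof.* The function $M=|u|+y|\nabla u|$ is $\Gamma$-invariant. By (A) it is therefore bounded, and is $O(e^{-y})$ on all of $\mathcal H$. Moreover $M(iy)=M(i/y)$ decays rapidly as $y\to0$.

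For $\xi>0$ the integrand of (0.2) is $O\bigl(M(iy)\,y^{\sigma-1}(\xi^2+y^2)^{-\sigma}\bigr)$. Hence $\psi_u(\xi)=O(\min(1,\xi^{-2\sigma}))$, which implies (0.3). The integral also converges locally uniformly for complex $\xi$ with $\Re(\xi)>0$, so $\psi_u$ is real-analytic.

To obtain the functional equation we use Green's form
$$\{u,v\}=u*dv-v*du=(vu_y-uv_y)\,dx+(uv_x-vu_x)\,dy.$$
It is compatible with holomorphic changes of variable, because the operator $*$ on 1-forms is. Its differential is $(v\Delta u-u\Delta v)\,y^{-2}dx\wedge dy$. In this notation (0.2) reads
$$\psi_u(\xi)=\int_0^{i\infty}\{u,R_\xi^s\}.$$

The form $\omega=\{u,y^s\}$ is closed, and its hyperbolic norm is $O(y^\sigma M)$, which is bounded. Its integral up the vertical line above $x$ is
$$G(x)=-\int_0^\infty y^s\,u_x(x+iy)\,dy.$$
The integrand is $O(y^{\sigma-1}e^{-y})$ uniformly in $x$, so $G$ is continuous and periodic.

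Let $[k/p,\,l/q]$ be a Farey interval. The element $gz=(kz-l)/(pz-q)$ of $\Gamma$ maps the imaginary axis to the geodesic from $l/q$ to $k/p$, and $\Im(gz)=p^{-2}R_{q/p}(z)$. Hence
$$G\Bigl(\frac lq\Bigr)-G\Bigl(\frac kp\Bigr)=\int_{l/q}^{k/p}\omega=p^{-2s}\int_0^{i\infty}\{u,R_{q/p}^s\}=p^{-2s}\,\psi_u\Bigl(\frac qp\Bigr).\tag{1.7}$$
The first equality is Stokes' theorem for the ideal triangle with vertices $k/p$, $l/q$, $\infty$. To justify it, cut off the vertices by horocyclic arcs. Their hyperbolic lengths tend to $0$ and $\omega$ has bounded norm, so they contribute nothing in the limit.

The left side of (1.7) is additive when the interval is cut at its mediant. This gives (1.2) for all coprime positive integers $p,q$. Thus $\psi_u$ satisfies (0.1) at the positive rationals, and by continuity everywhere. So $\psi_u\in\mathsf{Per}_s$, and comparing (1.7) with (1.4) gives $F_{\psi_u}=G-G(0)$.

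Finally, for $n\ne0$, Fubini's theorem, (1.1) and the second formula of (B) give
$$2\pi in\,\widehat G(n)=(2\pi n)^2A_n\int_0^\infty y^{s+\frac12}K_{s-\frac12}(2\pi|n|y)\,dy=\Gamma(s+\tfrac12)\,(\pi|n|)^{\frac12-s}A_n.\tag{1.8}$$
By (1.6), the coefficients of $PF_{\psi_u}$ are $\kappa(s)A_n$. ∎

*Proof of the theorem.* Put $B\psi=\kappa(s)^{-1}PF_\psi$. By Proposition 3, $B$ is a linear injection of $\mathsf{Per}_s$ into $\mathsf{Maass}_s$. By Proposition 4, $B\psi_u=u$ for every $u$. Hence $B$ is bijective, with inverse $u\mapsto\psi_u$. In particular every element of $\mathsf{Per}_s$ has the form $\psi_u$, and so is real-analytic. This proves the theorem, together with the inversion formula (0.4). ∎

## Chapter II. Complements

The behavior of $\psi$ in the complex domain, which is the starting point of the proof in [10], can now be read off from $F$. Complex powers are principal values.

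### 1. Continuation to the cut plane

The following statement contains Theorem 2 of [10].

**Proposition 5.** *Let $\psi\in\mathsf{Per}_s$ and $F=F_\psi$. Then*
$$\psi(z)=\int_{-\infty}^0(z-t)^{-2s}\,dF(t)\tag{2.1}$$
*for $z>0$, and this formula continues $\psi$ holomorphically to $\mathbb C\smallsetminus(-\infty,0]$. The continuation is $O(\min(1,|z|^{-2\sigma}))$ for $\Re(z)\ge0$ and $O(|\Im(z)|^{-\sigma})$ for $\Re(z)<0$.*

*Proof.* Given a Farey interval $[k/p,\,l/q]$, use Proposition 2 with $\gamma=\left(\begin{smallmatrix}-k&l\\-p&q\end{smallmatrix}\right)$, $\varphi=1$, $\beta=0$ and $\alpha\to-\infty$. This gives
$$\Psi(p,q)=\int_{-\infty}^0(q-pt)^{-2s}\,dF(t),$$
which is (2.1) at $z=q/p$. For any constant $F_0$, the right side of (2.1) equals
$$z^{-2s}\bigl(F(0)-F_0\bigr)-2s\int_{-\infty}^0(z-t)^{-2s-1}\bigl(F(t)-F_0\bigr)\,dt.$$
This is holomorphic in the cut plane, so (2.1) holds for all $z>0$ by continuity.

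If $\Re(z)\ge0$, take $F_0=0$. Since $F$ is bounded, we get $\psi(z)=O(|z|^{-2\sigma})$. The same bound for $\psi^\tau$ gives $\psi(z)=z^{-2s}\psi^\tau(1/z)=O(1)$.

If $z=x+iy$ with $x<0$, take $F_0=F(x)$. Proposition 1 gives $F(t)-F_0=O(|z-t|^\sigma)$, and so
$$\psi(z)\ll|z|^{-\sigma}+\int_{-\infty}^\infty|z-t|^{-\sigma-1}\,dt\ll|y|^{-\sigma}.\qquad∎$$

### 2. The periodic function attached to $\psi$

We end with the relation between $\psi_u$ and the Fourier coefficients of $u$. It is the relation by which the correspondence is defined in Chapter I of [10], with the same constant.

**Proposition 6.** *If $u\in\mathsf{Maass}_s$ has the expansion* (1.1), *then for $\pm\Im(z)>0$,*
$$\psi_u(z)+z^{-2s}\psi_u(-1/z)=\frac{2\pi^{s+1}e^{\mp\pi is}}{\Gamma(s)}\sum_{\pm n>0}|n|^{s-\frac12}A_n\,e(nz).$$

*Proof.* Let $F=F_{\psi_u}$. Applying Proposition 2 with $\gamma t=-1/t$ to the integral (2.1) gives
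$$z^{-2s}\psi_u(-1/z)=z^{-2s}\int_0^\infty\Bigl(\frac1t-\frac1z\Bigr)^{-2s}t^{-2s}\,dF(t)=\int_0^\infty(z-t)^{-2s}\,dF(t).$$
The branches agree because $z$, $1/t-1/z$ and $z-t$ lie on the same side of the real axis. The left side of the proposition is therefore
$$\int_{-\infty}^\infty(z-t)^{-2s}\,dF(t)=-2s\int_{-\infty}^\infty(v+iy)^{-2s-1}F(x-v)\,dv.$$
Euler's integral gives
$$(v+iy)^{-2s-1}=\frac{(\mp2\pi i)^{2s+1}}{\Gamma(2s+1)}\int_0^\infty\eta^{2s}\,e\bigl(\pm\eta(v+iy)\bigr)\,d\eta.$$
By Fourier inversion, the $n$th Fourier coefficient of our function vanishes unless $\pm n>0$, and in that case equals
$$\frac{(\mp2\pi i)^{2s}}{\Gamma(2s)}\,|n|^{2s-1}\cdot2\pi in\,\widehat F(n)\,e^{-2\pi ny}.$$
The result follows from (1.8) and the duplication formula $\Gamma(s)\Gamma(s+\frac12)=2^{1-2s}\sqrt\pi\,\Gamma(2s)$. ∎
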